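\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbb B}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Stable Lie algebroid fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brahic and Zhu associated a long exact sequence of homotopy groups to a surjective morphism of Lie algebroids with a complete Ehresmann connection. We determine exactly when this sequence exists, for Lie algebroids and for NQ-manifolds of any degree. It exists if and only if the morphism has a complete connection after its source is multiplied by $T\R^N$, for an explicit $N$. This is also equivalent to the Kan condition, and to a topological condition on the orbits lying over a path. The factor $T\R^N$ cannot be dropped.
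\end{abstract}

\tableofcontents

\section{Introduction}

The main tool for computing the homotopy groups of a Lie algebroid is the long exact sequence of Brahic and Zhu \cite[Theorem 1.4]{BZ}. Among other things, it exhibits the integrability obstruction of Crainic and Fernandes \cite{CF} as the image of a transgression map. Its conclusion is homotopical, whereas its hypothesis, the existence of a complete connection, is analytic. We replace this hypothesis by a necessary and sufficient one.

We work with NQ-manifolds. Such an object $A$, over a manifold $M$, is a non-negatively graded manifold with a degree $1$ vector field $Q$ such that $[Q,Q]=0$. The rank is finite in each degree, and the degree need not be bounded. The functions of degree $1$ are the sections of the dual of a vector bundle $A^1\to M$, and the anchor $\sharp:A^1\to TM$ is defined by $\langle Qf,\alpha\rangle=(\sharp\alpha)f$. Lie algebroids are the NQ-manifolds of degree $1$; in particular we write $TM$ for $T[1]M$. The image of the anchor integrates to a partition of $M$ into \emph{orbits}. A \emph{path} is a morphism $b:TJ\to A$, with $J$ an interval. Equivalently, it is a curve $b(t)$ in $A^1$ whose base curve $\gamma$ satisfies $\dot\gamma=\sharp b$.

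By an \emph{extension} we mean a morphism $\pi:A_E\to A_B$ which covers a surjective submersion $p:E\to B$ and whose linear part is fibrewise onto in every degree. In suitable local coordinates $\pi$ is a projection $(\xi,\eta)\mapsto\xi$. It therefore has a pull-back $b^*A_E$ along any morphism $b$ into $A_B$, and in particular a fibre $\K_y$ over each $y\in B$. An \emph{Ehresmann connection} is a splitting $\sigma:p^*A_B^1\to A_E^1$ of $\pi$ in degree $1$. As in \cite{BZ}, it is \emph{complete} if the vector field $\sharp\sigma(\alpha)$ is complete for every section $\alpha$ such that $\sharp\alpha$ is complete. We call it \emph{path-complete} if, for every path $b$, the solutions of $\dot x=\sharp\sigma(b(t))$ lying over $\gamma$ exist for as long as $b$ is defined. A path-complete connection is complete.

In \cite{BZ}, a fibration is an extension of Lie algebroids that has a complete connection. Laurent-Gengoux and Ryvkin \cite{LR} extended the long exact sequence to the case where $A_E$ is any NQ-manifold and $A_B$ is a Lie algebroid, still assuming a complete connection. The same assumption is used for $L_\infty$-algebroids in \cite{Ze}, and remains the definition of a fibration in \cite{BF}. It is restrictive, since it forces the fibres over an orbit to be isomorphic. Over a tangent algebroid it amounts to local triviality, by del Hoyo \cite{dH} for manifolds and by \cite{BZ} and Frejlich \cite{Fr} for Lie algebroids; see \cite{LM} for groupoids. Over a point, Rogers and Zhu \cite{RZ} obtain smooth Kan fibrations from quasi-split morphisms of Lie $n$-algebras.

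For maps between manifolds, Meigniez \cite{Me} characterized the submersions that are Serre fibrations and those that are bundles. To our knowledge, the principle that these two notions agree after multiplication by a Euclidean space is also due to him, and we claim no novelty for extensions of the form $TE\to TB$. It suggests the following definition.

\begin{defi}
An extension $\pi:A_E\to A_B$ is a \emph{stable fibration} if, for some $k\geq0$, the composite $A_E\times T\R^k\to A_E\to A_B$ has a complete Ehresmann connection.
\end{defi}

The homotopy groups of $A$ are those of the simplicial set $S(A)$ with $S_n(A)=\hom(T\Delta^n,A)$. They agree with the groups of \cite{BZ,LR} (Lemma \ref{lem:cubes}), and $\pi_0(A)$ is the set of orbits.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\pi:A_E\to A_B$ be an extension of NQ-manifolds, and put
\[N=\operatorname{rk}A_B^1+\dim B+2\dim E+1 .\]
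The following conditions are equivalent.
\begin{enumerate}[(i)]
\item For every $x\in E$, with $y=p(x)$, there is a long exact sequence
\begin{multline}\label{eq:les}
\cdots\to\pi_n(\K_y,x)\to\pi_n(A_E,x)\to\pi_n(A_B,y)\xrightarrow{\partial_n}\pi_{n-1}(\K_y,x)\to\cdots\\
\cdots\to\pi_1(A_B,y)\xrightarrow{\partial_1}\pi_0(\K_y)\to\pi_0(A_E)\to\pi_0(A_B)
\end{multline}
in which the $\partial_n$ are transgression maps (Definition \ref{def:trans}).
\item The map $S(A_E)\to S(A_B)$ is a Kan fibration.
\item For every path $b:T\R\to A_B$ and every orbit $\cO$ of $b^*A_E$, the submersion $\cO\to\R$ is a Serre fibration.
\item $\pi$ is a stable fibration.
\item The extension $A_E\times T\R^N\to A_B$ has a path-complete Ehresmann connection.
\end{enumerate}
\end{thm}

The implication (iv)$\Rightarrow$(i) with $k=0$ contains the exact sequences of \cite{BZ} and \cite{LR}. The main new point is the converse (i)$\Rightarrow$(v): the sequence exists only if it comes from a complete connection on $A_E\times T\R^N$. Condition (iii) is a test that involves ordinary manifolds only. The equivalence with (ii) supplies, at the level of simplicial sets, the correspondence with Kan fibrations that was left for future work in \cite{BZ}.

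The connection in (v) cannot be patched together from local trivializations, since $A_B$ has isotropy in general, and $B$ may even be a point. Instead we use $\R^N$ to record where a lifted path started and how far its projection has moved. This turns a family of lifts, which may cross each other in $E$, into trajectories of a single connection.

\begin{remark}
The converse of the theorem of \cite{BZ} is false without stabilization (Example \ref{ex:wh}). We do not claim that our value of $N$ is the least possible, and we do not know whether it can be chosen independently of the dimensions. We also do not discuss smooth structures on $S(A)$, for which see \cite{He,SS}.
\end{remark}

\section{Stably trivial fibrations}

We first describe what the main theorem says about local triviality. Write $\hat A_E=A_E\times T\R^N$ and $\hat\K_y=\K_y\times T\R^N$.

\begin{thm}\label{thm:triv}
The conditions of Theorem \ref{thm:main} hold if and only if, for every path $b:T\R\to A_B$ with base curve $\gamma$, there is an isomorphism $b^*\hat A_E\simeq\hat\K_{\gamma(0)}\times T\R$ over $T\R$. When $A_B=TB$, they hold if and only if every $y\in B$ has a neighbourhood $U$ over which $\hat A_E$ is isomorphic to $\hat\K_y\times TU$.
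\end{thm}

\begin{proof}
Assume (v), and pull $\hat A_E$ back along a morphism $T\R^d\to A_B$. Proposition \ref{prop:flow}(b), applied with a horizontal generator to each coordinate in turn, shows that the pull-back is a product. Both statements follow, by taking a path or a chart of $B$.

Conversely, in both cases $b^*\hat A_E$ is a product over small intervals of $\R$. Its orbits $\cO\times\R^N$ are then locally trivial over $\R$. Hence the retract $\cO\to\R$ is a Serre fibration, which is (iii).
\end{proof}

\begin{ep}\label{ex:wh}
Let $W\subset\R^3$ be the Whitehead manifold \cite{Wh}, a contractible open set that is not homeomorphic to $\R^3$. Consider the classical example
\[E=\{(s,z)\in\R\times\R^3:\ s\neq0\text{ or }z\in W\},\qquad f(s,z)=s.\]
The submersion $f$ has contractible fibres. By Lemma \ref{lem:weiss}, its pull-back along any smooth map $\R\to\R$ is a Serre fibration with connected total space.

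We may regard $\dd f$ as an extension of $T\R$ by $TE$, or as an extension of the abelian Lie algebra $\R$, in which case $B$ is a point. In both cases the orbits in (iii) are such pull-backs, so the sequence \eqref{eq:les} exists. In neither case is there a complete connection: it would give a complete vector field $X$ with $Xf=1$, whose flow would identify $W$ with $\R^3$.
\end{ep}

\section{Homotopy groups}

We use the following standard facts \cite{Hm,St}, \cite[\S1.1]{LR}. An orbit $\cO$ of $A$ is a connected, weakly embedded submanifold whose tangent spaces are the images of the anchor. The NQ-manifold $A$ restricts to an NQ-manifold $A|_\cO$, and $S(A)$ is the disjoint union of the $S(A|_\cO)$. The simplicial set $S(A)$ is Kan (see \cite{SS}, or Proposition \ref{prop:kan} with $A_B$ a point). For a manifold $M$, $S(TM)$ is the smooth singular complex, and $|S(TM)|\to M$ is a weak equivalence.

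\subsection{Cubes and simplices}

\begin{lemma}\label{lem:cubes}
For $n\geq1$, the group $\pi_n(S(A),x)$ is the group of spheres based at $x$, modulo homotopy, of \cite{BZ} and \cite{LR}.
\end{lemma}

\begin{proof}
Let $P$ be $I^n$ or $\Delta^n$. Consider the morphisms $TP\to A$ that are constant at $x$ on each face, modulo the morphisms $T(P\times I)\to A$ that are constant on $\partial P\times I$. For $P=I^n$ this is the definition of \cite{BZ}.

For $P=\Delta^n$ it gives the simplicial homotopy group. Indeed, a homotopy on $\Delta^n\times I$ restricts to the simplices of the prism. Conversely, an $(n+1)$-simplex that defines a simplicial homotopy can be pulled back by $(t_0,\dots,t_n,s)\mapsto(t_0,\dots,t_{n-1},st_n,(1-s)t_n)$.

Now apply a cut-off function to each coordinate of $P$, renormalizing the barycentric coordinates in the case of the simplex. This gives a self-map of $P$ that collapses a neighbourhood of each face into that face. It is linearly homotopic to the identity through face-preserving maps. So in both cases we may use morphisms and homotopies with compact support in the interior of $P$, that is, in $\R^n$. This is the definition of \cite{LR}, and in all three descriptions the product is juxtaposition of supports.
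\end{proof}

\subsection{Transgression maps}

For any extension, the pair $(S(A_E),S(\K_y))$ has relative homotopy sets, with maps
\[\pi_{n-1}(\K_y,x)\xleftarrow{\ \partial\ }\pi_n(A_E,\K_y,x)\xrightarrow{\ \pi_*\ }\pi_n(A_B,y).\]
For $n=1$, a relative class is represented by a path from a point of $\K_y$ to $x$.

\begin{defi}\label{def:trans}
Maps $\partial_n:\pi_n(A_B,y)\to\pi_{n-1}(\K_y,x)$ are \emph{transgression maps} if $\partial_n\circ\pi_*=\partial$ and if they are group morphisms for $n\geq2$. As in topology, exactness of \eqref{eq:les} at $\pi_1(A_B,y)$ means that the non-empty fibres of $\partial_1$ are the cosets $\beta\cdot\pi_*\pi_1(A_E,x)$.
\end{defi}

In other words, whenever a sphere lifts to a cube with boundary in the fibre, its transgression is that boundary. This is how $\partial_n$ is constructed in \cite{BZ}. Let $F_y$ be the homotopy fibre of $|S(A_E)|\to|S(A_B)|$ over $y$.

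\begin{lemma}\label{lem:qf}
Condition (i) holds if and only if the natural map $j:|S(\K_y)|\to F_y$ is a weak equivalence for every $y\in B$.
\end{lemma}

\begin{proof}
If $j$ is a weak equivalence, then \eqref{eq:les} is the exact sequence of the homotopy fibre.

Conversely, assume (i). Comparing \eqref{eq:les} with the sequence of the pair, the five lemma shows that $\pi_*$ is bijective for $n\geq2$. Hence $j_*\partial_n=\partial_n^F$ for $n\geq2$, where $\partial^F_n$ is the connecting map of $F_y$. A second application of the five lemma shows that $j$ is bijective on $\pi_n$ for $n\geq1$, at every base point.

Let $\beta\in\pi_1(A_B,y)$. By exactness at $\pi_0(\K_y)$, we have $\partial_1\beta=\partial a=\partial_1\pi_*a$ for some relative class $a$. So $\beta$ lies in the coset of $\pi_*a$, and $\partial_1^F\beta=\partial_1^F\pi_*a=j_*\partial_1\beta$. Both $\partial_1$ and $\partial_1^F$ identify the set of cosets with the set of components lying over the orbit of $x$. Thus $j$ is bijective on these components. Finally, by exactness at $\pi_0(A_E)$, every component of $F_y$ lies over an orbit that meets $p^{-1}(y)$.
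\end{proof}

In \cite{BZ} the sequence ends with groupoids. Exactness there also asks that a path whose projection is null-homotopic be homotopic to a path in a fibre. This is the injectivity of $\pi_*$ for $n=1$, which follows from (ii).

\subsection{Consequences and examples}

\begin{cor}
Whether the sequence \eqref{eq:les} exists depends only on the bundle map $A_E^1\to A_B^1$ and the two anchors. It does not depend on the brackets or on the higher degrees.
\end{cor}

\begin{proof}
Condition (v) involves nothing else.
\end{proof}

\begin{cor}
Let $\pi$ be an extension of integrable Lie algebroids, and let $\Pi$ be the induced morphism of source simply connected groupoids. The sequence \eqref{eq:les} exists if and only if, for every $x\in E$, the map $\Pi:P_x\to P_y$ between the source fibres at $x$ and at $y=p(x)$ is a Serre fibration.
\end{cor}

\begin{proof}
Right translation defines an extension $TP_x\to A_E|_\cO$, where $\cO$ is the orbit of $x$. It is fibrewise bijective, and its unique connection is path-complete, because algebroid paths integrate to paths in source fibres \cite{CF}. By Proposition \ref{prop:kan}, $S(TP_x)\to S(A_E|_\cO)$ is a Kan fibration. Its fibres are discrete, so it is a covering. The same holds for $P_y$. Hence (ii) holds if and only if each $S(TP_x)\to S(TP_y)$ is a Kan fibration.

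The map $P_x\to P_y$ is a submersion with connected target, so it is onto as soon as it lifts paths. If it induces a Kan fibration, it is a retract of a bundle by Theorem \ref{thm:triv}, hence a Serre fibration. If it is a Serre fibration, then $TP_x\to TP_y$ satisfies (i), hence (ii).
\end{proof}

\begin{ep}
Let $p:E\to B$ be a surjective submersion that is a Serre fibration, and let $A_B$ be any NQ-manifold over $B$. For $A_E=TE\times_{TB}A_B$, the orbits in (iii) are the components of $\gamma^*E$. So \eqref{eq:les} exists, even if the fibres of $p$ over an orbit are not diffeomorphic.
\end{ep}

\begin{ep}
Condition (iii) cannot be replaced by a condition on the maps between the orbits in $E$ and those in $B$. Let $E=(0,1)$, and consider the extension $\dd x:TE\to\R$ of the abelian Lie algebra $\R$. The map $p$ from $E$ to a point is a trivial bundle. But for the path $b=1$, the orbits of $b^*TE$ project onto bounded intervals, so \eqref{eq:les} does not exist.
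\end{ep}

\section{Proof of the main theorem}

\subsection{Preliminaries}

A continuous map is a \emph{Serre microfibration} if every homotopy $I^k\times I\to Z$ in its target, with a given lift on $I^k\times\{0\}$, can be lifted on $I^k\times[0,\epsilon]$ for some $\epsilon>0$. Submersions are microfibrations, and so are restrictions of product projections to open sets. A Serre fibration followed by a microfibration is a microfibration.

\begin{lemma}[{Weiss \cite[Lemma 2.2]{We}}]\label{lem:weiss}
A Serre microfibration whose fibres are all weakly contractible (in particular non-empty) is a Serre fibration.
\end{lemma}

Next we recall how flows produce lifts. This is the method of \cite{BZ}, in the graded form of \cite[\S1]{LR}, and it puts no restriction on the degree of $A_B$.

Let $X$ be an NQ-manifold whose base may have corners, let $J$ be an interval containing $0$, and let $b:X\times TJ\to A_B$ be a morphism. Put $Y=b^*A_E$, and let $Y_t$ be its restriction to $X\times\{t\}$. The lifts of $b$ are the sections of $Y$; sections are always understood to commute with $Q$. For a section $s$ and a function $f$ on $Y$, write
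\[s^*f=s_t^*f+\dd t\wedge s_t'(f).\]

A \emph{generator} is a vector field $u$ of degree $-1$ on $Y$ that projects to the contraction with $\partial_t$. On functions of degree $1$ it is given by a section $u^1=(\partial_t,\alpha)$ of $Y^1$, where $\alpha$ has values in $A_E^1$ and $\pi\alpha=b(\partial_t)$. Every such $\alpha$ comes from a generator, as one sees with local coordinates and a partition of unity. The generator is \emph{horizontal} if $\alpha=\sigma(b(\partial_t))$ for the given connection $\sigma$. A section $s$ \emph{follows} $u$ if $s_t'(f)=s_t^*(uf)$ for all $f$.

\begin{prop}\label{prop:flow}
Let $u$ be a generator.
\begin{enumerate}[(a)]
\item Let $s_0$ be a section of $Y_0$. Suppose that the integral curves of $\sharp u^1$ starting on the image of its base map are defined on $J$. Then $s_0$ extends to a unique section of $Y$ that follows $u$.
\item If all integral curves of $\sharp u^1$ are defined on $J$, then $Y\simeq Y_0\times TJ$ over $X\times TJ$.
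\end{enumerate}
\end{prop}

\begin{proof}
The vector field $Z=[Q,u]$ has degree $0$ and commutes with $Q$. It kills $\dd t$ and the functions on $X$, satisfies $Zt=1$, and induces $\sharp u^1$ on the base. Its flow equations for the coordinates of a given positive degree are linear, with inhomogeneous terms that involve only lower degrees. So its flow exists as long as that of $\sharp u^1$ does, and consists of NQ-morphisms $\phi_t$ from open parts of $Y_0$ to $Y_t$. Put $s_t=\phi_t\circ s_0$ and
\begin{equation}\label{eq:s}
s^*f=s_t^*f+\dd t\wedge s_t^*(uf).
\end{equation}
This is an algebra morphism because $u$ is a derivation. It is a section because $u$ projects to the contraction with $\partial_t$. Moreover
\[Qs^*f=s_t^*(Qf)+\dd t\wedge\bigl(\partial_ts_t^*f-s_t^*(Quf)\bigr),\]
which equals $s^*Qf$ exactly when $\partial_ts_t^*f=s_t^*(Zf)$. This proves both existence and uniqueness in (a).

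For (b), replace $s_0$ by the identity of $Y_0$ in \eqref{eq:s}. The resulting morphism $Y_0\times TJ\to Y$ fixes $\dd t$, and modulo $\dd t$ it is the flow, which is invertible. So it is an isomorphism.
\end{proof}

\subsection{Lifting horns}

\begin{prop}\label{prop:kan}
If $\pi$ has a path-complete connection, then $S(A_E)\to S(A_B)$ is a Kan fibration.
\end{prop}

\begin{proof}
Choose coordinates in which $\Delta^n=\{t_i\geq0,\ \sum t_i\leq1\}$ and the horn is the union of the faces $\Delta_i=\{t_i=0\}$, $1\le i\le n$. We are given $b:T\Delta^n\to A_B$ and compatible sections $s_i$ of $Y=b^*A_E$ over the $\Delta_i$. Take $t=t_1$. Proposition \ref{prop:flow}(a) applies to this domain too, since its proof solves an equation along each segment parallel to the $t$-axis. Generators restrict to the faces $\Delta_i$ with $i\geq2$.

Start with a horizontal generator $u$. We modify it on a compact set so that $s_2,\dots,s_n$ follow it. Suppose that $s_2,\dots,s_{i-1}$ already do. The defect
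\[\zeta(f)=(s_i)'_t(f)-(s_i)_t^*(uf)\]
is a derivation along $(s_i)_t$ that kills the functions on $T\Delta^n$. So in a chart with fibre coordinates $\eta^j$, it is determined by the forms $\zeta^j=\zeta(\eta^j)$. These restrict to zero on $\Delta_i\cap\Delta_l$ for $2\leq l<i$.

Choose a finite partition of unity $\chi_\nu$ on $\Delta_i$ such that the base map of $s_i$ sends the support of $\chi_\nu$ into a chart $U_\nu$. Choose $\chi'_\nu$ with compact support in $U_\nu$ and equal to $1$ on that image. Let $\mathrm{pr}:\Delta^n\to\Delta_i$ set $t_i$ to $0$, and add to $u$ the vector field
\[\sum_{\nu,j}\chi_\nu'\,\mathrm{pr}^*(\chi_\nu\zeta^j_\nu)\,\frac{\partial}{\partial\eta^j_\nu}.\]
This cancels the defect of $s_i$. It vanishes over $\Delta_l$ for $2\leq l<i$, because $\mathrm{pr}(\Delta_l)=\Delta_i\cap\Delta_l$. This completes the induction.

The final $\sharp u^1$ agrees with the horizontal vector field outside a compact set, so its integral curves exist along whole segments. Hence $s_1$ extends to a section $s$ that follows $u$. By uniqueness, $s$ restricts to $s_i$ on each $\Delta_i$.
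\end{proof}

\subsection{From exactness to orbits}

The next argument is a variant of Raptis's extension \cite{Ra} of Lemma \ref{lem:weiss}.

\begin{prop}\label{prop:orbits}
Condition (i) implies condition (iii).
\end{prop}

\begin{proof}
Let $b:T\R\to A_B$ be a path and $Y=b^*A_E$, so that $Y_t=\K_{\gamma(t)}$. Let $\hat\cO$ be the disjoint union of the orbits of $Y$, each with its own manifold topology. The map $\hat\cO\to\R$ is a submersion; denote its fibres by $\hat\cO_t$.

For each orbit, the anchor $Y|_\cO\to T\cO$ is an extension that covers the identity, so all its connections are path-complete. By Proposition \ref{prop:kan}, $S(Y)\to S(T\hat\cO)$ is a Kan fibration. The preimage of $S(T\hat\cO_t)$ is $S(Y_t)$.

Replace the map $|S(Y)|\to|S(T\hat\cO)|\to\hat\cO$ by its mapping path fibration $\cT\to\hat\cO$. The space $\cT$ deformation retracts onto $|S(Y)|$. Let $\cT_t$ be the part of $\cT$ over $\hat\cO_t$. A pull-back along a Kan fibration is a homotopy pull-back, so $|S(Y_t)|\to\cT_t$ is a weak equivalence.

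Let $F$ be the homotopy pull-back of $|S(A_E)|\to|S(A_B)|\leftarrow|S(T\R)|$, and let $\varphi:\cT\to|S(Y)|\to F$ be the natural map. Since $|S(T\R)|$ is contractible, each inclusion $F_{\gamma(t)}\to F$ is a weak equivalence. By Lemma \ref{lem:qf}, the restriction of $\varphi$ to each $\cT_t$ is therefore a weak equivalence.

Fix an orbit $\cO$ and a point $\tau_0\in\cT$ above it. Let $\cT'$ be the homotopy fibre of $\varphi$ over $\varphi(\tau_0)$. The composite $\cT'\to\cT\to\hat\cO$ is a fibration, so $\cT'\to\R$ is a microfibration. Its fibres are the homotopy fibres of the maps $\varphi|_{\cT_t}$, and these are weakly contractible. By Lemma \ref{lem:weiss}, $\cT'\to\R$ is a Serre fibration.

In particular $\cT'$ is path connected, so the fibration $\cT'\to\hat\cO$ has image $\cO$. Every cube in $\cO$ therefore lifts to $\cT'$, and $\cO\to\R$ inherits the homotopy lifting property from $\cT'\to\R$.
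\end{proof}

\subsection{Lifting the exponential map}\label{sec:exp}

Fix a complete Riemannian metric on $B$. Put $m=\operatorname{rk}A_B^1+\dim B$, and choose sections $e_1,\dots,e_m$ that span $A^1_B$ at every point. For $g\in\R^m$ write $e(g)=\sum g_ie_i$. After multiplying the $e_i$ by a positive function, we have $|\sharp e(g)|\leq|g|$. So $\sharp e(g)$ is complete. Its time-one flow $y\mapsto\tau(y,g)$ moves points by a distance at most $|g|$.

We apply Proposition \ref{prop:flow} to the extension $A_B\to\mathrm{pt}$ with $X=B\times T\R^m$. Here $B$ is a parameter space, that is, an NQ-manifold of degree $0$. As initial section we take the morphisms that are constant at $y\in B$. As generator we take the contraction with $\partial_t$ plus $\sum g_i\hat e_i$, where $\hat e_i$ is a vector field of degree $-1$ on $A_B$ that extends $e_i$. We obtain a morphism
\[\Theta:B\times T\R^m\times TI\to A_B,\qquad\Theta(\partial_t)=e(g).\]
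At $t=1$, its degree $1$ part is a family of linear maps $\theta_{y,g}:\R^m\to(A^1_B)_{\tau(y,g)}$. For a function $\xi$ of degree $1$ on $A_B$, we have $Z\xi=\sum\langle\xi,e_i\rangle\,\dd g_i$ along $g=0$. Hence $\theta_{y,0}(v)=e(v)(y)$, and $\theta_{y,0}$ is onto. Let $\bB\subset\R^m$ be the open unit ball.

\begin{defi}
The extension $\pi$ \emph{lifts the exponential map} if, for every relatively compact open set $U\subset E$, there are a smooth map $q:U\times\bB\to E$ and a smooth family of linear maps $a_{c,g}:\R^m\to(A^1_E)_{q(c,g)}$ such that
\begin{equation}\label{eq:exp}
q(c,0)=c,\qquad p\,q(c,g)=\tau(p(c),g),\qquad\pi\, a_{c,g}=\theta_{p(c),g},\qquad\sharp\, a_{c,g}=\frac{\partial q}{\partial g}.
\end{equation}
\end{defi}

\begin{prop}\label{prop:exp}
If $\pi$ has a complete connection, or if it satisfies (iii), then it lifts the exponential map.
\end{prop}

\begin{proof}
Choose a connection $\sigma$, and sections $\kappa_1,\dots,\kappa_l$ that span the kernel of $A^1_E\to A^1_B$. For $w\in C^0(I,\R^l)$ consider the equation
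\begin{equation}\label{eq:control}
\dot x=\sharp\Bigl(\sigma(e(g))+\sum_j w_j(t)\kappa_j\Bigr)(x),\qquad x(0)=c.
\end{equation}
It is enough to find a smooth function $w(c,g,t)$ on $U\times\bB\times I$, zero for $g=0$, for which all these solutions exist on $I$. Indeed, we can then apply Proposition \ref{prop:flow} with $X=U\times T\bB$ to lift $\Theta\circ(p\times\mathrm{id})$. We start from the morphisms that are constant at $c$, and use $\alpha=\sigma(e(g))+\sum w_j\kappa_j$. At $t=1$, the base map and the degree $1$ part of the lift satisfy \eqref{eq:exp}.

If $\sigma$ is complete, take $w=0$. From now on assume (iii). Let $P\subset E$ be a compact submanifold with boundary that contains $U$. Let
\[\cU\subset P\times\overline\bB\times C^0(I,\R^l)\]
be the set of $(c,g,w)$ for which \eqref{eq:control} has a solution on $I$. It is open, so $\cU\to P\times\overline\bB$ is a microfibration.

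We claim that each fibre $\cU_{c,g}$ is weakly contractible. Let $b(t)=e(g)(\tau(p(c),tg))$, and let $\cO$ be the orbit of $(0,c)$ in $b^*A_E$. The graphs of the solutions of \eqref{eq:control} lie in $\cO$. The vector field $\partial_t+\sharp\sigma(e(g))$ is tangent to $\cO$, and the $\sharp\kappa_j$ span the vertical bundle of $\cO\to\R$.

Take a map $S^{k-1}\to\cU_{c,g}$, with $k\geq0$. By openness, we may assume up to homotopy that it is given by a smooth function $w$ on $S^{k-1}\times I$. Extend $w$ smoothly to $D^k\times I$. The solutions then define a smooth map into $\cO$, over $I$, on a neighbourhood of
\[\Lambda=D^k\times\{0\}\ \cup\ S^{k-1}\times I .\]
Restrict it to a closed collar neighbourhood of $\Lambda$. By (iii), it extends to a continuous map $h:D^k\times I\to\cO$ over $I$. Since $\cO\to\R$ is a submersion, we may smooth $h$ over $I$ without changing it on $\Lambda$.

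The difference between $\partial h/\partial t$ and $\partial_t+\sharp\sigma(e(g))$ is vertical. So it equals $\sum w'_j\,\sharp\kappa_j$ for a smooth function $w'$ on $D^k\times I$, and $w'$ defines a map $D^k\to\cU_{c,g}$. On $S^{k-1}$, the functions $w$ and $w'$ give the same solutions, and hence so do their convex combinations. The given map is thus null-homotopic. This proves the claim; the case $k=0$ says that the fibre is not empty.

By Lemma \ref{lem:weiss}, $\cU\to P\times\overline\bB$ is a Serre fibration with weakly contractible fibres. So the section $w=0$ over $P\times\{0\}$ extends to a continuous section. Approximate it uniformly by a smooth function $\tilde w(c,g,t)$. As $\cU$ is open and $P\times\overline\bB$ is compact, the function $\tilde w(c,g,t)-\tilde w(c,0,t)$ has the required properties when the approximation is close enough.
\end{proof}

\begin{remark}
The proof uses (iii) only for the integral paths of the sections $e(g)$. It is therefore enough to test (iii) on this finite-dimensional family of paths.
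\end{remark}

\subsection{Construction of a complete connection}

In this subsection we assume that $\pi$ lifts the exponential map, and we prove (v). Note that $N=m+2\dim E+1$. As in del Hoyo's construction \cite{dH}, we surround larger and larger compact sets by barriers. Here the barriers are not invariant: they are shells that cannot be crossed quickly.

The set $\Omega=\{(y,g)\in B\times\bB:\theta_{y,g}\text{ is onto}\}$ is an open neighbourhood of $B\times\{0\}$. On it we choose smooth right inverses $r_{y,g}$ of $\theta_{y,g}$. Take an exhaustion $L_1\subset L_2\subset\cdots$ of $B$ by compact sets, such that $L_{j+1}$ contains all points at distance at most $2$ from $L_j$. Choose $\delta_j>0$ and a decreasing sequence $\epsilon_j\in(0,1]$ such that $L_{j+1}\times\{|g|\leq\delta_j\}\subset\Omega$ and, on this set,
\begin{equation}\label{eq:r}
|r_{y,g}\,e(\lambda)|\leq\frac{\delta_j}{2\epsilon_j}\,|\lambda|\qquad(\lambda\in\R^m).
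\end{equation}
Put $\epsilon(y)=\epsilon_j$, where $j$ is the least index with $y\in L_j$. This function is bounded away from $0$ on compact sets.

Every path of $A_B$ has the form $e(\lambda(t))(\gamma(t))$ for a smooth function $\lambda$, which we call a \emph{control}. A \emph{trajectory} of a connection $\sigma'$ is a solution of $\dot z=\sharp\sigma'(e(\lambda(t)))(z)$. It is \emph{short} if $\int|\lambda|\,\dd t\leq\epsilon(y)$, where $y\in B$ lies below its starting point.

Fix a connection $\sigma$ of $\pi$, and let $\hat\sigma=(\sigma,0)$ be the product connection on $\hat A_E$. A \emph{box} is a set $C_0\times\{|v|\leq R\}\subset E\times\R^N$ with $C_0$ compact and $R>0$.

\begin{prop}\label{prop:barrier}
For every box $C$ there are a connection $\sigma'$ on $\hat A_E$ and a compact set $C'$ such that:
\begin{enumerate}[(a)]
\item $\sigma'-\hat\sigma$ has compact support, disjoint from $C$;
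\item every short trajectory of $\sigma'$ that starts in $C$ stays in $C'$.
\end{enumerate}
\end{prop}

The essential point is that the meaning of ``short'' does not depend on $C$.

\begin{proof}
\emph{Step 1: lifts on an auxiliary manifold.} Choose a relatively compact open set $U\supset C_0$, and maps $q,a$ as in \eqref{eq:exp} on a neighbourhood of $\overline U$. The map $(c,g)\mapsto(q(c,g),g)$ is the identity along $g=0$, and its differential is invertible there. So for some $\rho>0$ it is an open embedding of $U\times\{|g|<3\rho\}$. We take $\rho$ so small that this set lies in
\[M=\{(c,g)\in U\times\bB:\ (p(c),g)\in\Omega\}.\]

At a point $z\in M$, consider the linear maps $\alpha\mapsto(V(\alpha),h(\alpha))$ from $(A_B^1)_{pq(z)}$ to $T_zM\times(A^1_E)_{q(z)}$ such that
\begin{equation}\label{eq:lift}
\dd q\,V(\alpha)=\sharp h(\alpha),\qquad\pi h(\alpha)=\alpha.
\end{equation}
They form a convex set, and we have two smooth choices.
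\begin{itemize}
\item For $|g|<3\rho$, let $h_0=\sigma$. Let $V_0(\alpha)$ be the unique vector with zero $g$-component such that $\dd q\,V_0(\alpha)=\sharp\sigma(\alpha)$.
\item On all of $M$, let $V_1(\alpha)=(0,r\alpha)$ and $h_1(\alpha)=a_{c,g}(r\alpha)$, where $r=r_{p(c),g}$. These satisfy \eqref{eq:lift} by \eqref{eq:exp}.
\end{itemize}
Thus the first choice keeps $g$ fixed and the second keeps $c$ fixed. Let $\chi:M\to[0,1]$ have compact support in $U\times\{|g|<\rho\}$ and be equal to $1$ near $C_0\times\{0\}$. Put
\[(V,h)=\chi\,(V_0,h_0)+(1-\chi)(V_1,h_1).\]

\emph{Step 2: short solutions stay in a compact subset of $M$.} Let $c_0\in C_0$, and let $j$ be the least index with $p(c_0)\in L_j$. Suppose that $\int|\lambda|\,\dd t\leq\epsilon_j$. Let $z=(c,g)$ be the solution of $\dot z=V(e(\lambda))$ that starts at $(c_0,0)$.

Let $S\subset U$ be the projection of the support of $\chi$. It is compact and contains $C_0$. Since $\dot c=0$ whenever $c\notin S$, the point $c(t)$ stays in $S$.

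By \eqref{eq:lift}, the curve $y=pq(z)$ satisfies $\dot y=\sharp e(\lambda)$, so it stays within distance $1$ of $p(c_0)$. As $y=\tau(p(c),g)$ and $|g|<1$, the point $p(c)$ is within distance $1$ of $y$. Therefore $p(c(t))\in L_{j+1}$.

Finally, $\dot g=(1-\chi)\,r\,e(\lambda)$. As long as $|g|\leq\delta_j$, the estimate \eqref{eq:r} gives $|g|\leq\delta_j/2$, so $|g|$ never reaches $\delta_j$. Hence $z$ exists for as long as $\lambda$ is defined, and stays in the compact subset
\[(S\cap p^{-1}L_{j+1})\times\{|g|\leq\delta_j\}\]
of $M$. Only finitely many $j$ occur as $c_0$ varies in $C_0$. So all these solutions lie in one compact set $M_0\subset M$.

\emph{Step 3: embedding $M$.} Choose a Whitney embedding $\nu:E\to\R^{2\dim E+1}$, and a smooth function $\psi$ on $\R^m$ whose zero set is $\{|g|\leq2\rho\}$. Define
\[G(c,g)=\bigl(g,\psi(g)\nu(c)\bigr)\in\R^N,\qquad\Psi=(q,G):M\to E\times\R^N.\]
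On $\{|g|<3\rho\}$ the map $(q,g)$ is an injective immersion, and on $\{|g|>2\rho\}$ the map $G$ is one. Points with the same image under $\Psi$ have the same $g$. So $\Psi$ is an injective immersion, and it embeds a relatively compact open neighbourhood $M_1$ of $M_0$. Note that $\Psi(c,0)=(c,0)$.

Along $\Psi(M_1)$, the formula
\[\sigma_M(\alpha)=\bigl(h(\alpha),\dd G\,V(\alpha)\bigr)\in A^1_E\times T\R^N\]
defines a splitting, with $\sharp\sigma_M(\alpha)=\dd\Psi\,V(\alpha)$. Near $C_0\times\{0\}$ in $M$ we have $\chi=1$ and $\psi=0$, so $\sigma_M=\hat\sigma$ there.

The difference $\sigma_M-\hat\sigma$ is a section, along $\Psi(M_1)$, of the vector bundle on which connections form an affine space. Multiply it by a function with compact support in $M_1$ and equal to $1$ on $M_0$. The support of the product is compact and disjoint from $C_0\times\{0\}$. Extend the product to $E\times\R^N$, keeping these two properties, and add it to $\hat\sigma$. We obtain a connection $\sigma''$ that equals $\sigma_M$ along $\Psi(M_0)$. The images under $\Psi$ of the solutions of Step 2 are trajectories of $\sigma''$. Thus every short trajectory of $\sigma''$ that starts in $C_0\times\{0\}$ stays in $\Psi(M_0)$.

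\emph{Step 4: thickening.} Fix a compact neighbourhood $C''$ of $\Psi(M_0)$. The vector fields $\sharp\sigma''(e_i)$ are Lipschitz on it, and short trajectories have $\int|\lambda|\,\dd t\leq1$. The points $(c,v)$ and $(c,0)$ lie over the same point of $B$, so they admit the same short controls. Compare the two trajectories with the same control by Gronwall's inequality. This gives $\eta>0$ such that every short trajectory starting in $C_0\times\{|v|\leq\eta\}$ stays in $C''$. Shrink $\eta$ so that this box does not meet the support of $\sigma''-\hat\sigma$.

The dilation $(x,v)\mapsto(x,Rv/\eta)$ induces an automorphism of $\hat A_E$ over $A_B$ that preserves $\hat\sigma$. It takes the small box to $C$. The images of $\sigma''$ and $C''$ are the required $\sigma'$ and $C'$.
\end{proof}

\begin{prop}\label{prop:complete}
If $\pi$ lifts the exponential map, then (v) holds.
\end{prop}

\begin{proof}
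We choose inductively boxes $C_1\subset C_2\subset\cdots$ that exhaust $E\times\R^N$. Given $C_n$, let $\sigma'_n$ and $C'_n$ be as in Proposition \ref{prop:barrier}. Take $C_{n+1}$ so large that its interior contains $C_n$, $C_n'$ and the support of $\sigma'_n-\hat\sigma$. These supports lie in disjoint shells, so the locally finite sum
\[\sigma_\infty=\hat\sigma+\sum_n(\sigma_n'-\hat\sigma)\]
is a connection. It agrees with $\sigma_n'$ on $C_{n+1}\setminus\operatorname{int}C_n$.

Suppose that a horizontal lift $z$ of a path $e(\lambda(t))(\gamma(t))$, $t\in I$, ceases to exist at time $T\leq1$. Then $z$ leaves every compact set. Let $\epsilon_*>0$ be a lower bound for $\epsilon$ on $\gamma(I)$. Choose $t_0<T$ with $\int_{t_0}^T|\lambda|\,\dd t\leq\epsilon_*$, and $n$ with $z(t_0)\in C_n$.

Let $t_2$ be the first time after $t_0$ at which $z$ meets the boundary of $C_{n+1}$. Let $t_1$ be the last time before $t_2$ at which $z$ is in $C_n$. On $[t_1,t_2]$, the curve $z$ is a short trajectory of $\sigma'_n$ that starts in $C_n$. Hence $z(t_2)\in C'_n\subset\operatorname{int}C_{n+1}$, a contradiction. Reversing paths deals with negative times, so $\sigma_\infty$ is path-complete.
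\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii)$\Rightarrow$(i). The fibre of a Kan fibration is weakly equivalent to its homotopy fibre, so Lemma \ref{lem:qf} applies.

(i)$\Rightarrow$(iii). This is Proposition \ref{prop:orbits}.

(iii)$\Rightarrow$(v). Combine Propositions \ref{prop:exp} and \ref{prop:complete}.

(v)$\Rightarrow$(iv). A path-complete connection is complete.

(iv)$\Rightarrow$(ii). Suppose that $A_E\times T\R^k\to A_B$ has a complete connection. Propositions \ref{prop:exp} and \ref{prop:complete}, applied to this extension, show that $A_E\times T\R^{k'}\to A_B$ has a path-complete connection for some $k'$. By Proposition \ref{prop:kan}, it induces a Kan fibration. Since $A_E$ is a retract of $A_E\times T\R^{k'}$ over $A_B$, the map $S(A_E)\to S(A_B)$ is a Kan fibration as well.
\end{proof}

\end{document}
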